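# Sharp inversion inequalities and exact minimax rates for Wasserstein deconvolution of every order and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deconvolution in $\mathbb R^d$ with known ordinary smooth noise. We prove an inversion inequality with the optimal exponent for every Wasserstein distance $W_p$ and every $d$. We determine the minimax risk up to constants for every $p$, $d$ and signal smoothness, including the critical cases. For Laplace noise and compactly supported signals, we show that the Dirichlet process posterior attains the minimax $W_1$ rate, up to a logarithm, in every dimension.

## 1. Setting and results

We observe $Y_i=X_i+\varepsilon_i\in\mathbb R^d$ for $i\le n$. All variables are independent, $X_i\sim\mu$, and $\varepsilon_i$ has a known density $g=g_1\otimes\dots\otimes g_d$. Write $f_\mu=g*\mu$. We use two conditions, with exponents $\beta_i>0$.

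**(N)** Each $g_i$ has a finite first moment, $\hat g_i$ has no zeros, and $|(1/\hat g_i)^{(l)}(t)|\lesssim(1+|t|)^{\beta_i-l}$ for $l=0,1$.

**(U$_m$)** Each $\hat g_i$ is $C^m$, and $|\hat g_i^{(l)}(t)|\lesssim(1+|t|)^{-\beta_i}$ for $0\le l\le m$.

Condition (N) is Assumption 3.1 of Rousseau and Scricciolo [RS]. Laplace noise ($\beta_i=2$) and gamma noise satisfy both conditions for all $m$. Put
$$b=\beta_1+\dots+\beta_d,\qquad D=2b+d .$$

Fix a large constant $M$. For $\alpha>0$, call $\mu$ *$\alpha$-smooth* if it has a density of norm at most $M$ in the Nikol'skii space $B^\alpha_{1,\infty}$. This is the real interpolation space $(L^1,W^{N,1})_{\alpha/N,\infty}$ for any integer $N>\alpha$. Every probability measure counts as $0$-smooth.

Let $\mathcal M(\alpha,q)$ be the set of $\alpha$-smooth probability measures with $(\int|x|^qd\mu)^{1/q}\le M$. For $q=\infty$ this means support in the ball of radius $M$. Implicit constants depend only on the noise and the fixed parameters.

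### Previous results

*Inversion.* Improving on [Ng, GV], Theorem 3.1 of [RS] gives, for $d=1$, $\beta>1$ and $\delta=\|f_\mu-f_\nu\|_1$,
$$W_1(\mu,\nu)\lesssim W_1(f_\mu,f_\nu)+\big(\delta\log(1/\delta)\big)^{(\alpha+1)/(\alpha+\beta)} .$$
For $\beta\le1$ the last term is $\delta\log^2(1/\delta)$. For $d\ge2$ their proof uses a bi-Lipschitz equivalence between $W_1$ and its max-sliced version. That equivalence is false; see [Z, Corollary 1.2] and the references there.

For compact supports and isotropic kernels of order $\beta$, [BLRH] obtain $W_1\lesssim\delta^{1/(d+\beta+1)}$. They improve this to $\delta^{1/\beta}$ when a differential operator inverts the kernel, and they also treat an unknown scale.

*Minimax rates.* For $d=1$, $\alpha=0$ and $\beta>1/2$, Dedecker, Fischer and Michel [DFM] bound the minimax risk $\mathbb EW_p^p$ above by $n^{-p/(2p+2\beta-1)}$ and below by $n^{-p/(2\beta+1)}\vee n^{-1/2}$. These bounds agree only for $p=1$. For $\beta=1/2$ their upper bound is $\sqrt{\log n/n}$.

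For $W_1$ in dimension $d$, [RS] prove the lower bound $n^{-(\alpha+1)/(2\alpha+2\beta d+1)}\vee n^{-1/2}$ and state that it is the minimax rate. Scricciolo [Sc] obtains multivariate $W_1$ rates for signals with product densities.

*Bayesian rates.* For Laplace noise and $d=1$, Gao and van der Vaart [GV] show that a Dirichlet process posterior on a compact interval contracts at rate $n^{-3/8}$ in Hellinger distance and $n^{-1/8}$ in $W_1$, up to logarithms. With a different prior, and a signal density with exponential tails, [RS] obtain $n^{-2/5}$ and $n^{-1/5}$. They leave $d\ge2$ open.

### New results

Define
$$\omega_p(\delta)=\begin{cases}\delta^{(\alpha+p)/(\alpha+b)},&p<b,\\ \delta\log(4/\delta),&p=b,\\ \delta,&p>b.\end{cases}$$

**Theorem 1 (inversion).** Assume (N). Let $\mu,\nu$ be $\alpha$-smooth and put $\delta=\|f_\mu-f_\nu\|_1$.

(a) If $\mu$ and $\nu$ have finite first moments, then $W_1(\mu,\nu)\lesssim W_1(f_\mu,f_\nu)+\omega_1(\delta)$.

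(b) If $1\le p<q\le\infty$ and $\mu,\nu\in\mathcal M(\alpha,q)$, then $W_p^p(\mu,\nu)\lesssim\delta^{1-p/q}+\omega_p(\delta)$.

(c) If also (U$_1$) holds and $(p,q)\ne(b,\infty)$, then (b) is sharp. As $\eta\to0$,
$$\sup\big\{W_p^p(\mu,\nu):\ \mu,\nu\in\mathcal M(\alpha,q),\ \|f_\mu-f_\nu\|_1\le\eta\big\}\asymp\eta^{\min\{1-\frac pq,\ \frac{\alpha+p}{\alpha+b}\}} .$$

**Theorem 2 (minimax rates).** Let $p\ge1$, $\alpha\ge0$ and $2p+d<q<\infty$. Assume (N), $\mathbb E|\varepsilon_1|^q<\infty$, and (U$_m$) for an integer $m>(q+1)/2$. Then
$$\inf_{\hat\mu}\sup_{\mu\in\mathcal M(\alpha,q)}\mathbb E_\mu W_p^p(\hat\mu,\mu)\asymp\begin{cases}n^{-(\alpha+p)/(2\alpha+D)},&2p<D,\\ \sqrt{\log n/n},&2p=D=2,\\ n^{-1/2},&2p=D>2\ \text{ or }\ 2p>D.\end{cases}$$
Given $\bar\alpha$, one estimator attains these rates for all $\alpha\in[0,\bar\alpha]$.

**Theorem 3 (posterior contraction).** Let $g(y)=2^{-d}\prod_ie^{-|y_i|}$, and let $\mu_0$ be any probability measure on $\mathcal X=[-1,1]^d$. Take a Dirichlet process prior on $\mathcal X$ whose base measure has a density bounded away from zero. Put $\epsilon_n=n^{-2/5}(\log n)^{d/2-1/10}$, and let $d_H$ be the Hellinger distance. For $1\le p<2d$ and large $C$, the posterior probability of
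$$\big\{\mu:\ d_H(f_\mu,f_{\mu_0})\le C\epsilon_n,\quad W_p(\mu,\mu_0)\le Cn^{-\frac1{5d}}(\log n)^{\frac14-\frac1{20d}}\big\}$$
tends to one in probability under $\mu_0$. Every estimator has worst-case $W_1$ risk $\gtrsim n^{-1/(5d)}$ over probability measures on $\mathcal X$.

Theorem 1 extends the inequality of [RS] to all $p$ and $d$ under the same noise assumption, and removes its logarithm when $p\neq b$.

Theorem 2 closes the gaps in [DFM]. For example, the $W_2$ rate for Laplace noise on the line was known to lie between $n^{-1/5}$ and $n^{-1/7}$; it is $n^{-1/5}$. The theorem also corrects the multivariate $W_1$ rate stated in [RS]. For Laplace noise and $\alpha=0$ the rate is $n^{-1/(5d)}$, not $n^{-1/(4d+1)}$.

We have not optimised the moment conditions in Theorem 2. Logarithmic gaps remain in Theorem 3 and in the case excluded from Theorem 1(c).

## 2. A localised transport inequality

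Fix $\bar\alpha\ge\alpha$. Choose $k\in C_c^\infty(-1,1)$ with $\int k=1$ and $\int x^lk=0$ for $1\le l\le\bar\alpha+1$. Put $\tilde k(x)=2k(2x)$ and $\kappa(x)=\int_{-\infty}^x(\tilde k-k)$. Define
$$K=k^{\otimes d},\qquad L=(L^1,\dots,L^d),\qquad L^i=\tilde k^{\otimes(i-1)}\otimes\kappa\otimes k^{\otimes(d-i)} .$$
For a kernel $F$ on $\mathbb R^d$, write $F_j=2^{jd}F(2^j\,\cdot)$. Telescoping over the coordinates gives
$$K_{j+1}-K_j=2^{-j}\operatorname{div}L_j.\tag{1}$$
The kernel $L$ is supported in $[-1,1]^d$ and is orthogonal to polynomials of degree at most $\bar\alpha$. Taylor's formula and interpolation therefore give
$$\|L_j*\mu\|_1\lesssim2^{-j\alpha}\quad\text{for $\alpha$-smooth }\mu.\tag{2}$$

**Proposition 4.** Let $\mu,\nu$ have finite $p$th moments. Put $\sigma=\mu-\nu$ and $W=W_p^p(\mu,\nu)$. There are a $1$-Lipschitz function $r\ge0$ and a locally Lipschitz function $v$ with $v(0)=0$ such that
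$$\int r^p\,d(\mu+\nu)\le2W,\qquad r(0)\le\int|x|\,d(\mu+\nu),\qquad|\nabla v|\le Cr^{p-1}\ \text{a.e.},\tag{3}$$
$$W\le2\int v\,(K*\sigma)+C\sum_{j\ge0}2^{-j}\int_{\{r\le\Lambda2^{-j}\}}r^{p-1}|L_j*\sigma| .\tag{4}$$
Here $r^0=1$, and the constants $C$ and $\Lambda\ge6\sqrt d$ depend only on $p,d,k$.

*Proof.* By Kantorovich duality [V, Theorem 5.10], an optimal plan is concentrated on a set $\Gamma$ for which some $\psi:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ satisfies
$$\psi(y)<\infty,\qquad\psi(y)+|x-y|^p\le\psi(y')+|x-y'|^p\qquad\big((x,y)\in\Gamma,\ y'\in\mathbb R^d\big).\tag{5}$$
Define
$$r(z)=\inf_{(x,y)\in\Gamma}\max(|z-x|,|z-y|),\qquad v(z)=\inf_y\{\psi(y)+2^p|z-y|^p\}.$$
The function $r$ is $1$-Lipschitz. For $(x,y)\in\Gamma$ we have $r(x),r(y)\le|x-y|$ and $r(0)\le|x|+|y|$. Integrating against the plan gives the first two claims in (3).

Fix $z$ and $t>r(z)$. Choose $(x_0,y_0)\in\Gamma$ with both points at distance less than $t$ from $z$. For any $y$, put $s=|z-y|$. By (5),
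$$\psi(y)+2^ps^p\ge\psi(y_0)-(s+t)^p+2^ps^p\ge\psi(y_0)+2^{p-1}(s^p-t^p).$$
Thus $v(z)$ is finite. If $s>3t$, the right side exceeds $\psi(y_0)+2^p|z-y_0|^p$. So the infimum defining $v(z)$ may be restricted to $|z-y|\le3t$.

The same argument applies at all points near $z$. Hence, near $z$, the function $v$ is an infimum of functions with Lipschitz constant $p2^p(4t)^{p-1}$. Letting $t\downarrow r(z)$ completes (3).

For $(x,y)\in\Gamma$ we have $v(y)\le\psi(y)$, and (5) gives $v(x)\ge\psi(y)+|x-y|^p$. Therefore $W\le\int v\,d\sigma$. Subtract a constant so that $v(0)=0$.

Since $v$ is continuous and grows at most like $|z|^p$, we have $\int v\,(K_J*\sigma)\to\int v\,d\sigma$. By (1) and integration by parts,
$$W\le\int v\,(K*\sigma)+C\sum_{j\ge0}2^{-j}\int r^{p-1}|L_j*\sigma| .$$

Suppose $r(z)>\Lambda2^{-j}$ and $L_j(z-x)\ne0$. Then $|z-x|\le\sqrt d\,2^{-j}\le r(z)/2$, so $r(z)\le2r(x)$. The regions $\{r>\Lambda2^{-j}\}$ therefore contribute at most
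$$C'\int\sum_{j:\ 2^{-j}<2r(x)/\Lambda}2^{-j}r(x)^{p-1}\,d(\mu+\nu)(x)\le\frac{8C'}\Lambda W,$$
where $C'$ does not depend on $\Lambda$. Take $\Lambda\ge16C'$ and absorb this term into the left side. ∎

In particular,
$$W_p^p(\mu,\nu)\le2\int v\,(K*\sigma)+C\sum_{j\ge0}2^{-jp}\|L_j*\sigma\|_1,\tag{6}$$
and $|v(z)|\lesssim(1+|z|)^p$ uniformly over $\mu,\nu\in\mathcal M(0,q)$.

For compactly supported measures, (6) is a form of Zighem's inequality $W_p^p\lesssim\|\mu-\nu\|_{B^{-p}_{1,1}}$ [Z, Theorem 1.3], which is proved there by a coupling. The additional information in (3)–(4) is the localisation by $r$. We need it to avoid a logarithmic loss when $2p=D>2$.

## 3. Proof of Theorem 1(a) and (b)

Let $F$ be a tensor product of functions in $C_c^\infty(\mathbb R)$. Let $F_j^\sharp$ have Fourier transform $\widehat{F_j}/\hat g$, and write $F^\sharp=F_0^\sharp$. Then $F_j^\sharp$ is a tensor product of functions $\gamma_j$ with $\hat\gamma_j(t)=\hat\phi(2^{-j}t)/\hat g_i(t)$ and $\phi\in C_c^\infty(\mathbb R)$.

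**Lemma 5.** Under (N), with $\beta=\beta_i$,
$$\|\gamma_j\|_1\lesssim2^{j\beta},\qquad\|\gamma_j\|_2^2\lesssim2^{j(2\beta+1)},\qquad\|x\gamma_j\|_2^2\lesssim2^{2j\beta}.$$

*Proof.* For $l=0,1$ and every $N$,
$$|\hat\gamma_j^{(l)}(t)|\lesssim(1+|t|)^{\beta-l}(1+2^{-j}|t|)^{-N}.$$
Plancherel's theorem gives both $L^2$ bounds. For the second, use $(1+|t|)^{2\beta-2}\le(1+|t|)^{2\beta-1}$.

For the $L^1$ bound, split $\hat\gamma_j$ by a smooth partition of unity into pieces supported where $1+|t|\asymp2^s$, $s\ge0$. The Carlson–Beurling inequality $\|u\|_1^2\lesssim\|\hat u\|_2\|\hat u'\|_2$ bounds the $L^1$ norm of the $s$th piece of $\gamma_j$ by $C2^{s\beta}(1+2^{s-j})^{-N}$. Take $N>\beta$ and sum over $s$. ∎

Since $F_j*\sigma=F_j^\sharp*(f_\mu-f_\nu)$, the lemma gives $\|F_j*\sigma\|_1\lesssim2^{jb}\delta$. Together with (2), this bounds the sum in (6) by
$$C\sum_{j\ge0}2^{-jp}\min(2^{jb}\delta,\,2^{-j\alpha})\lesssim\omega_p(\delta).$$

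It remains to bound the first term of (6). For (b), Hölder's inequality gives
$$\int(1+|z|)^p|K*\sigma|\lesssim\|K*\sigma\|_1^{1-p/q}\lesssim\delta^{1-p/q}.$$

For (a), $v$ is $C$-Lipschitz. Hence $u(y)=\int[v(x+y)-v(x)]K^\sharp(x)\,dx$ is $C\|K^\sharp\|_1$-Lipschitz. Fubini's theorem and $K^\sharp*g=K$ give
$$\mathbb E[u(a+\varepsilon_1)-u(\varepsilon_1)]=\int[v(a+z)-v(z)]K(z)\,dz.$$
Integrating against $\sigma(da)$, which has total mass zero, yields
$$\int v\,(K*\sigma)=\int u\,(f_\mu-f_\nu)\lesssim W_1(f_\mu,f_\nu).\qquad∎$$

## 4. Upper bounds in Theorem 2

Write $\mathcal M=\mathcal M(0,q)$. The statistic $\bar F_j(z)=n^{-1}\sum_iF_j^\sharp(z-Y_i)$ has mean $F_j*\mu(z)$ and variance at most $n^{-1}\big((F_j^\sharp)^2*f_\mu\big)(z)$.

Let $w$ be a weight with $w(x+y)\le w(x)w(y)$. By Cauchy–Schwarz,
$$\mathbb E_\mu\|\bar F_j-F_j*\mu\|_1\le n^{-1/2}\Big(\int w^{-1}\int w\,(F_j^\sharp)^2\int wf_\mu\Big)^{1/2}.\tag{7}$$
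From now on $w(z)=\prod_i(1+|z_i|)^{\min(2,q/d)}$. Then $w^{-1}$ is integrable and $w\le(1+|z|)^q$. By Lemma 5, there is a constant $C_0$ such that, for all $\mu\in\mathcal M$,
$$\mathbb E_\mu\|\bar L_j-L_j*\mu\|_1\le\tau_j/2,\qquad\tau_j:=C_0n^{-1/2}2^{jD/2}.$$

Put $T_0(\nu)=\int(1+|z|)^p|\bar K_0-K*\nu|$. The derivatives of $1/\hat g_i$ up to order $m$ grow at most polynomially, so $(1+|z|)^{q/2}K^\sharp\in L^2$. Repeat the argument for (7) with the weight $(1+|z|)^q$. Since $q>2p+d$, it gives $\mathbb E_\mu T_0(\mu)\lesssim n^{-1/2}$. The first term in (4) and (6) is at most $C(T_0(\mu)+T_0(\nu))$.

As in [DFM], we use a minimum-distance estimator. Call a family of statistics $T(\nu)\in[0,\infty]$ a *contrast* if, for every sample,
$$W_p^p(\mu,\nu)\lesssim T(\mu)+T(\nu)+n^{-1/2}\qquad(\mu,\nu\in\mathcal M).\tag{8}$$
Fix a $W_p$-dense sequence in $\mathcal M$. Let $\hat\mu$ be its first term whose contrast is within $n^{-1/2}$ of the infimum over the sequence. For $\mu$ in the sequence,
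$$\mathbb E_\mu W_p^p(\hat\mu,\mu)\lesssim\mathbb E_\mu T(\mu)+n^{-1/2}.$$

In §4.1 and §4.2, $T$ is $W_p$-continuous, so this holds for every $\mu\in\mathcal M$. In §4.3 the risk bound is uniform along the sequence. It extends to $\mathcal M$ because the risk is continuous in $\mu$: the loss is bounded, and $\mu\mapsto f_\mu$ is continuous into $L^1$.

### 4.1. The case $2p\ne D$

We threshold whole levels, in the spirit of [KPT]. Set
$$\tilde L_j=\big(1-\tau_j/\|\bar L_j\|_1\big)_+\bar L_j,\qquad T(\nu)=T_0(\nu)+\sum_{j\ge0}2^{-jp}\|\tilde L_j-L_j*\nu\|_1 .$$
By (6), $T$ is a contrast, and it does not depend on $\alpha$.

Let $N_j=\|\bar L_j-L_j*\mu\|_1$. Since $\|\tilde L_j-\bar L_j\|_1\le\tau_j$ and $\|\tilde L_j\|_1=(\|\bar L_j\|_1-\tau_j)_+$, we have
$$\|\tilde L_j-L_j*\mu\|_1\le2\min(\tau_j,\|L_j*\mu\|_1)+(N_j-\tau_j)_+ .$$
Changing one observation changes $N_j$ by at most $C2^{jb}/n$. McDiarmid's inequality gives
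$$\mathbb P(N_j>\tau_j+s)\le\exp\{-cn2^{-2jb}(\tau_j/2+s)^2\}.$$
Hence $\mathbb E(N_j-\tau_j)_+\lesssim n^{-1/2}2^{jb}\exp(-c2^{jd})$. By (2),
$$\mathbb E_\mu T(\mu)\lesssim n^{-1/2}+\sum_{j\ge0}2^{-jp}\min(n^{-1/2}2^{jD/2},2^{-j\alpha}).$$
This is $O(n^{-(\alpha+p)/(2\alpha+D)})$ if $2p<D$, and $O(n^{-1/2})$ if $2p>D$.

### 4.2. The case $2p=D=2$

Here $p=d=1$ and $\beta_1=1/2$. Let $J=\lceil\log_2n\rceil$ and $G=\sum_{j<J}2^{-j}L_j$. Define $G^\sharp$ and $\bar G$ by linearity.

By (1), every $1$-Lipschitz $v$ satisfies
$$\int v\,d\sigma\le\int v\,(K*\sigma)+\|G*\sigma\|_1+C2^{-J}.$$
So $T(\nu)=T_0(\nu)+\|\bar G-G*\nu\|_1$ is a contrast. Moreover,
$$|\hat G(t)|=|\hat k(2^{-J}t)-\hat k(t)|/|t|\lesssim(1+|t|)^{-1}(1+2^{-J}|t|)^{-1}.$$
Thus $\|G^\sharp\|_2^2\lesssim J$, and Lemma 5 gives $\|xG^\sharp\|_2\lesssim\sum_j2^{-j/2}$. Applying (7) to $G$ gives $\mathbb E_\mu T(\mu)\lesssim\sqrt{\log n/n}$.

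### 4.3. The case $2p=D>2$

Now each of about $\log n$ levels contributes $n^{-1/2}$ to the bound of §4.1. We use (4) instead, and stop the expansion at a level that depends on the location.

Fix a smooth tensor product $\theta$ with $1_{[-4,4]^d}\le\theta\le1_{[-5,5]^d}$. For $\nu\in\mathcal M$, put
$$V_\nu=\max_{F\in\{\theta,L^1,\dots,L^d\}}\ \sup_{j\ge0}\ 2^{-jD}(F_j^\sharp)^2*f_\nu .$$

**Lemma 6.** $\int V_\nu^{1/2}\lesssim1$ uniformly over $\nu\in\mathcal M$.

*Proof.* Consider one coordinate and drop its index. By Lemma 5, $e_j=2^{-j(2\beta+1)}\gamma_j^2$ satisfies $\int e_j\lesssim1$ and $\int x^2e_j\lesssim2^{-j}$.

We have $|\hat g|\lesssim(1+|t|)^{-\beta}$ and $|\hat g'|=|\hat g|^2|(1/\hat g)'|\lesssim(1+|t|)^{-\beta-1}$. As in Lemma 5, the $s$th dyadic piece of $g$ has $L^1$ norm $O(2^{-s\beta})$. Bernstein's inequality for band-limited functions gives, with $c_0=\min(\beta,1)/6$,
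$$\|g(\cdot-x)-g\|_1\lesssim\sum_{s\ge0}2^{-s\beta}\min(1,2^s|x|)\lesssim|x|^{3c_0}.$$
Since $q>3$, $g$ has a third moment. Hölder's inequality then yields
$$\int(1+|y|)^2|g(y-x)-g(y)|\,dy\lesssim|x|^{c_0}+x^2 .$$

The function $g^*=\sup_je_j*g$ is at most $Cg+\sum_j\int e_j(x)|g(\cdot-x)-g|\,dx$. Therefore
$$\int(1+|y|)^2g^*\lesssim1+\sum_j2^{-jc_0/2}<\infty.$$
In $\mathbb R^d$, the supremum for each $F$ is at most $(g_1^*\otimes\dots\otimes g_d^*)*\nu$. Hence $\int wV_\nu\lesssim1$, and Cauchy–Schwarz finishes the proof. ∎

**The contrast.** Let $\mathcal Q$ be the family of half-open dyadic cubes of side at most $1$. Write $\lambda Q$ for the concentric dilate of $Q$. For $Q$ of side $2^{-j}$, define
$$A_\nu(Q)=2^{-jp}\int_Q\theta_j*\nu,\qquad S_\nu(Q)=n^{-1/2}\int_Q(V_\nu^{1/2}+w^{-1}),$$
$$Z_\nu(Q)=\int_Q\Big(2^{-jp}|\bar\theta_j-\theta_j*\nu|+2^{-j(p-1)}\sum_{0\le i<j}2^{-i}|\bar L_i-L_i*\nu|\Big).$$
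These measure the local mass, the local noise level and the local residual, respectively.

By Lemma 6, $S_\nu$ is a measure of total mass $O(n^{-1/2})$. Since $D=2p$ and $p>1$, Minkowski's inequality and the variance bound give
$$\big(\mathbb E_\mu Z_\mu(Q)^2\big)^{1/2}\lesssim\Big(1+\sum_{i<j}2^{(i-j)(p-1)}\Big)n^{-1/2}\int_QV_\mu^{1/2}\lesssim S_\mu(Q).\tag{9}$$

The choice of $\theta$ gives $2^{-jp}\nu(7Q)\le A_\nu(Q)\le2^{-jp}\nu(11Q)$. If $Q'\subsetneq Q$ is dyadic, then $11Q'\subset7Q$. The cubes $11Q'$ of any one generation have bounded overlap. Summing over generations,
$$\sum_{Q'\subseteq Q}A_\nu(Q')\lesssim A_\nu(Q).\tag{10}$$

Call $Q$ *$\nu$-heavy* if $A_\nu(Q)>S_\nu(Q)$, and *$\nu$-light* otherwise. Let $\mathcal T_\nu$ consist of the cubes all of whose strict ancestors in $\mathcal Q$ are $\nu$-heavy. This family does not depend on the data. Put
$$T(\nu)=T_0(\nu)+\sum_{Q\in\mathcal T_\nu}\frac{Z_\nu(Q)^2}{A_\nu(Q)+S_\nu(Q)} .$$

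**Step 1: $\mathbb E_\mu T(\mu)\lesssim n^{-1/2}$.** By (9), it suffices to bound $\sum_{\mathcal T_\mu}S_\mu^2/(A_\mu+S_\mu)$. The light cubes of $\mathcal T_\mu$ are disjoint, so they contribute at most $S_\mu(\mathbb R^d)$.

For $s\ge0$, let $\mathcal Q_s$ consist of the cubes with $2^sS_\mu(Q)<A_\mu(Q)\le2^{s+1}S_\mu(Q)$. Its maximal elements are disjoint. Applying (10) to them gives
$$\sum_{\mathcal Q_s}\frac{S_\mu^2}{A_\mu+S_\mu}\le4^{-s}\sum_{\mathcal Q_s}A_\mu\lesssim2^{-s}S_\mu(\mathbb R^d).$$
Summing over $s$ proves the claim.

**Step 2: $T$ satisfies (8).** Fix $\mu,\nu$ with $T(\mu)+T(\nu)<\infty$, and take $r$ and $W$ from Proposition 4. Write $A=A_\mu+A_\nu$, $S=S_\mu+S_\nu$ and $Z=Z_\mu+Z_\nu$.

Call a cube $Q$ of side $2^{-j}$ *small* if $r>\Lambda2^{-j}$ on $Q$. Since $\Lambda\ge6\sqrt d$, this implies $r\ge2^{-j}$ on $11Q$. By (3),
$$\sum_{Q\text{ small}}A(Q)\lesssim\int\sum_{j:\,2^{-j}\le r(x)}2^{-jp}\,d(\mu+\nu)(x)\lesssim W.\tag{11}$$
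We also have $|A_\mu(Q)-A_\nu(Q)|\le Z(Q)$. Therefore
$$A(Q)\le2S(Q)+Z(Q)\quad\text{if $Q$ is $\mu$-light or $\nu$-light.}\tag{12}$$

Let $\mathcal P$ consist of the maximal cubes of $\mathcal Q$ that are small, $\mu$-light or $\nu$-light. These cubes are disjoint and belong to $\mathcal T_\mu\cap\mathcal T_\nu$. They cover almost every point, because $S_\mu$ has a positive density and the $\mu$-heavy cubes of side $2^{-j}$ have total $S_\mu$-measure $O(2^{-jp})$.

Fix $Q\in\mathcal P$ of side $2^{-j}$, and consider its contribution to level $i$ of the sum in (4).

- Levels $i<j$ occur only if $Q$ has a parent in $\mathcal Q$. That parent is not small, so $r\lesssim2^{-j}$ on $Q$. These levels contribute $O(Z(Q))$ in total.
- Levels $i\ge j$ contribute nothing if $Q$ is small. Otherwise they contribute at most $C\sum_{i\ge j}2^{-ip}(\mu+\nu)(7Q)\lesssim A(Q)$, and (12) applies.

Put $\Sigma=\sum_{\mathcal P}Z$ and $B=T(\mu)+T(\nu)+n^{-1/2}$. We have shown that $W\lesssim B+\Sigma$. By (11) and (12), it follows that $\sum_{\mathcal P}(A+S)\lesssim B+\Sigma$.

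Since $\mathcal P\subset\mathcal T_\mu\cap\mathcal T_\nu$, Cauchy–Schwarz gives
$$\Sigma^2\le B\sum_{\mathcal P}(A+S)\lesssim B(B+\Sigma).$$
The middle term is finite because $\sum_{\mathcal Q}A<\infty$. Hence $\Sigma\lesssim B$, and so $W\lesssim B$. This proves (8) and completes the upper bounds. ∎

## 5. Lower bounds

We use perturbations separated by empty regions; compare [NB] for direct observations. The polynomial-tailed background density follows [F].

Let $u\in C_c^\infty(-1,1)$, and let $H^s$ denote the $L^2$ Sobolev spaces. Under (U$_m$), Plancherel's theorem and Leibniz's rule give
$$\int(1+y^2)^m(g_i*u)^2\,dy\lesssim\sum_{l\le m}\|x^lu\|_{H^{-\beta_i}}^2\lesssim\|u\|_{H^{-\beta_i}}^2.\tag{13}$$
The last step holds because multiplication by a $C_c^\infty$ function is bounded on $H^{-\beta_i}$.

### 5.1. A family of measures

Fix an integer $N>\max(\alpha,\beta_1,\dots,\beta_d)$. Take a nonzero $\phi\ge0$ in $C_c^\infty(0,\frac1{2N+2})$, and put
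$$\zeta=\sum_{l=0}^N(-1)^l\binom Nl\phi\Big(\cdot-\frac l{N+1}\Big),\qquad\Psi=\zeta^{\otimes d}.$$
The function $\zeta$ is the $N$th derivative of a function in $C_c^\infty(0,1)$. The positive and negative parts $\Psi_+,\Psi_-$ are smooth, have equal integrals, and have disjoint compact supports in $(0,1)^d$.

Fix $\rho\in(0,1/4]$. For $0<h\le\rho$, let $I=\{0,\dots,\lfloor\rho/h\rfloor-1\}$. For $I'\subset I$, the function $u=\sum_{l\in I'}\zeta(\cdot/h-l)$ satisfies $\|u\|_2^2\lesssim h|I'|$ and $\|u\|_{H^{-N}}^2\lesssim h^{2N+1}|I'|$. By interpolation,
$$\|u\|^2_{H^{-\beta_i}}\lesssim h^{2\beta_i+1}|I'|.\tag{14}$$

Let $u_0\in W^{N,1}$ be a fixed probability density that vanishes on $[-2\rho,2\rho]^d$. Assume it has a finite $q$th moment, or compact support if $q=\infty$. For $0<\lambda\le ch^\alpha$ and $\xi\in\{+,-\}^{I^d}$, put
$$U_\xi=\lambda\sum_{l\in I^d}\Psi_{\xi_l}(\cdot/h-l),\qquad\mu_\xi=U_\xi+\Big(1-\int U_\xi\Big)u_0 .$$
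The integral $\int U_\xi$ does not depend on $\xi$, and is at most $1/2$ for small $c$. We have $\|U_\xi\|_1\lesssim h^\alpha$ and $\|U_\xi\|_{W^{N,1}}\lesssim h^{\alpha-N}$. Hence $\mu_\xi\in\mathcal M(\alpha,q)$ for large $M$.

If $\xi_l\ne\xi'_l$, all the mass of $\mu_\xi$ in the $l$th cell lies at distance $\gtrsim h$ from the support of $\mu_{\xi'}$. Therefore
$$W_p^p(\mu_\xi,\mu_{\xi'})\gtrsim\lambda h^{d+p}\,\#\{l:\xi_l\ne\xi'_l\}.\tag{15}$$

### 5.2. Proof of Theorem 1(c)

The upper bound is part (b). For the lower bound, take $u_0$ compactly supported and $\lambda=ch^\alpha$. Compare the two constant sign vectors.

By (15), their $W_p^p$ distance is $\gtrsim h^{\alpha+p}$. Their difference is $\lambda u^{\otimes d}$, with $I'=I$. By Cauchy–Schwarz, (13) with $m=1$, and (14), their observation densities are at $L^1$ distance $\lesssim h^{\alpha+b}$. This gives the lower bound $c\eta^{(\alpha+p)/(\alpha+b)}$.

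Next compare $u_0$ with $(1-\eta/2)u_0+(\eta/2)u_0(\cdot-x)$, where $|x|=C\eta^{-1/q}$ and $C$ exceeds twice the diameter of the support of $u_0$. Both measures lie in $\mathcal M(\alpha,q)$. Their observation densities are within $\eta$ in $L^1$, and their $W_p^p$ distance is $\gtrsim\eta^{1-p/q}$. ∎

### 5.3. The polynomial lower bounds in Theorem 2

Let $\varpi(x)=\prod_i(1+x_i^2)^{-m}$. It has a finite $q$th moment because $2m>q+1$. Choose $\rho$ so that every translate of $[-3\rho,3\rho]^d$ has noise probability at most $1/4$. Let $u_0$ be proportional to $\varpi$ times a smooth cutoff that vanishes on $[-2\rho,2\rho]^d$ and equals $1$ outside $[-3\rho,3\rho]^d$.

Choose $R$ with $\mathbb P(|\varepsilon_1|\le R)\ge1/2$. For each $y$, with probability at least $1/4$ we have both $|\varepsilon_1|\le R$ and $y-\varepsilon_1\notin[-3\rho,3\rho]^d$. Hence $f_{\mu_\xi}\ge\frac12g*u_0\gtrsim\varpi$.

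If $\xi$ and $\xi'$ differ in one coordinate, (13) and (14) give
$$\chi^2(f_{\mu_{\xi'}},f_{\mu_\xi})\lesssim\lambda^2h^D.\tag{16}$$
Suppose $n\lambda^2h^D\le1$. Then the corresponding $n$-sample divergences are bounded. By Assouad's lemma [T, Theorem 2.12], every estimator of $\xi$ has worst-case expected Hamming error $\gtrsim|I|^d\asymp h^{-d}$.

Given $\hat\mu$, choose $\hat\xi$ so that $\mu_{\hat\xi}$ is nearest to it in $W_p$. Then $W_p(\mu_{\hat\xi},\mu_\xi)\le2W_p(\hat\mu,\mu_\xi)$. By (15), the minimax risk is $\gtrsim\lambda h^p$. We make two choices:

- $h=\rho n^{-1/(2\alpha+D)}$ and $\lambda=ch^\alpha$ give the bound $n^{-(\alpha+p)/(2\alpha+D)}$.
- $h=\rho$ and $\lambda=c\rho^\alpha n^{-1/2}$ give the bound $n^{-1/2}$.

### 5.4. The logarithm when $2p=D=2$

Here $p=d=1$ and $\beta_1=1/2$. We shift a smooth prior, as in the van Trees method.

Let $s=\lfloor n^{1/(4N+8)}\rfloor$. Take $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $\xi\in\mathbb R^{2s}$, put
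$$\Theta_\xi(x)=\vartheta(x)\sum_{l=1}^sl^{-1/2}(\xi_{2l-1}\cos lx+\xi_{2l}\sin lx),\qquad\nu_\xi=\frac{\varpi}{\int\varpi}+n^{-1/2}\Theta_\xi' .$$
On $[-2,2]^{2s}$ we have $n^{-1/2}\|\Theta_\xi\|_{C^{N+1}}\lesssim n^{-1/4}$. So for large $n$, $\nu_\xi\in\mathcal M(\alpha,q)$ and $f_\xi:=f_{\nu_\xi}\gtrsim\varpi$.

Multiplication by $\vartheta$ maps $2\pi$-periodic $H^{1/2}$ functions boundedly into $H^{1/2}(\mathbb R)$. Thus $\|\Theta_\eta'\|_{H^{-1/2}}\lesssim|\eta|$. By (13), whenever $\xi$ and $\xi+\eta$ lie in $[-2,2]^{2s}$,
$$\chi^2(f_{\xi+\eta},f_\xi)\lesssim|\eta|^2/n .$$

Give $\xi$ the prior density $\pi(\xi)=\prod_l\cos^2(\pi\xi_l/2)$ on $[-1,1]^{2s}$. The square root of each factor, extended by zero, is Lipschitz. Subadditivity of squared Hellinger distance over products gives $d_H(\pi,\pi(\cdot+\eta))\lesssim|\eta|$, uniformly in $s$.

Fix $x\in[-\frac12,\frac12]$. The linear functional $\xi\mapsto\Theta_\xi(x)$ has norm $(\sum_{l\le s}1/l)^{1/2}\asymp\sqrt{\log n}$. So there is $\eta$, with $|\eta|$ a small constant, such that $\Theta_\eta(x)\gtrsim\sqrt{\log n}$. Consider the joint densities
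$$P(\xi,y)=\pi(\xi)f_\xi^{\otimes n}(y),\qquad P'(\xi,y)=\pi(\xi+\eta)f_{\xi+\eta}^{\otimes n}(y).$$
Their Hellinger distance is $O(|\eta|)$, so we may assume $\int\min(P,P')\ge1/2$.

Let $\hat F$ and $F_\xi$ be the distribution functions of an estimator $\hat\mu$ and of $\nu_\xi$. A change of variables gives
$$\begin{aligned}2\int|\hat F(x)-F_\xi(x)|\,P&=\int|\hat F(x)-F_\xi(x)|\,P+\int|\hat F(x)-F_{\xi+\eta}(x)|\,P'\\&\ge\tfrac12n^{-1/2}\Theta_\eta(x).\end{aligned}$$
The density $P$ does not depend on $x$. Integrate over $x\in[-\frac12,\frac12]$ and use $W_1(\hat\mu,\nu_\xi)=\|\hat F-F_\xi\|_1$. The Bayes risk is $\gtrsim\sqrt{\log n/n}$, which completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Let $\mathcal H=L^2(dy/g(y))$ and $\Phi(x)=g(\cdot-x)$. The map $\Phi:\mathcal X\to\mathcal H$ is bounded and Lipschitz.

For every probability measure $\mu$ on $\mathcal X$, we have $e^{-d}g\le f_\mu\le e^dg$. Consequently $d_H^2(f_\mu,f_\nu)$, $\int f_\mu\log(f_\mu/f_\nu)$ and $\int f_\mu\log^2(f_\mu/f_\nu)$ are all $\lesssim\|f_\mu-f_\nu\|_{\mathcal H}^2$.

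**Lemma 7.** For large $N$ and every probability measure $\mu$ on $\mathcal X$, there is a probability measure $\nu$ on $\mathcal X$ with at most $N$ atoms such that
$$\|f_\mu-f_\nu\|_{\mathcal H}\lesssim N^{-2}(\log N)^{5(d-1)/2}.$$

The proof combines Smolyak's sparse grids with repeated removal of atoms. The second idea comes from discrepancy theory; see [M, Si].

*Proof.* **Linear approximation.** First let $d=1$. The second difference $\Phi(x+h)-2\Phi(x)+\Phi(x-h)$ is $O(h)$ at points $y$ with $|y-x|\le h$, and $O(h^2g(y))$ elsewhere. Its $\mathcal H$-norm is therefore $O(h^{3/2})$.

Take successive differences of the piecewise linear interpolants of $\Phi$ on dyadic grids. This gives $\Phi=\sum_{l\ge0}E_l$, where $\sup_x\|E_l(x)\|\lesssim2^{-3l/2}$ and $E_l$ takes values in a subspace of dimension $O(2^l)$.

In dimension $d$, tensorise this expansion and keep the terms with $l_1+\dots+l_d\le J$. They lie in a subspace of dimension $O(2^JJ^{d-1})$. The remainder has norm $O(2^{-3J/2}J^{d-1})$. So for large $t$ there is an orthogonal projection $P_t$ of rank at most $t$ with
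$$\sup_x\|(1-P_t)\Phi(x)\|\le\Delta_t:=Ct^{-3/2}(\log t)^{5(d-1)/2}.$$

**Removing atoms.** Consider a probability measure with a large number $s$ of atoms $z_i$, with weights $a_i$. Let $I$ index the $\lceil s/2\rceil$ lightest atoms, so that $a_i\le2/s$ for $i\in I$. Put $t=\lfloor s/8\rfloor$, and define $R:\mathbb R^I\to\mathcal H$ by $Rx=\sum_{i\in I}x_ia_i\Phi(z_i)$.

The squared Hilbert–Schmidt norm of $(1-P_t)R$ is at most $4\Delta_t^2/s$. On the orthogonal complement of its first $t$ right singular vectors, its operator norm is therefore $O(\Delta_t/s)$.

Let $E$ be the subspace of this complement on which $P_tRx=0$ and $\sum x_ia_i=0$. Then $\dim E\ge s/4-1$. An extreme point $x$ of $E\cap[-1,1]^I$ has at least $\dim E$ coordinates equal to $\pm1$. Replacing $x$ by $-x$ if necessary, at least $s/16$ coordinates equal $-1$.

Replace $a_i$ by $a_i(1+x_i)$ for $i\in I$. The result is a probability measure with at most $15s/16$ atoms. Since $|x|\le\sqrt s$, the mixture density changes by
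$$\|Rx\|\lesssim\Delta_ts^{-1/2}\lesssim s^{-2}(\log s)^{5(d-1)/2}.$$

Start from a finite discretisation of $\mu$ with error at most $N^{-2}$. Repeat the removal step until at most $N$ atoms remain. The number of atoms decreases geometrically, so the errors sum to the stated bound. ∎

**Contraction.** Take $N=\lceil n^{1/5}(\log n)^{d-6/5}\rceil$. The error in Lemma 7 is then $O(\epsilon_n)$, and $N\log N\asymp n\epsilon_n^2$.

Discretise the $N$ locations to accuracy $\epsilon_n$, and the weight vector to $\ell^1$ accuracy $\epsilon_n$. This covers the whole model by $\exp(Cn\epsilon_n^2)$ balls of $\mathcal H$-radius $C\epsilon_n$.

For the prior mass, use the stick-breaking representation of the Dirichlet process. Its atoms $Z_i$ are independent draws from the normalised base measure. Its weights are $B_i\prod_{l<i}(1-B_l)$, with independent $B_i\sim\mathrm{Beta}(1,a)$, where $a$ is the total base mass.

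Write the $N$-atom approximation of $\mu_0$ with locations $z_i$ and stick fractions $b_i\in[0,1]$, where $b_N=1$. The event
$$|Z_i-z_i|\le\epsilon_n,\qquad|B_i-b_i|\le\epsilon_n/N^2\qquad(i\le N)$$
has probability at least $\exp(-CN\log N)$. On this event, the first $N$ weights have total error at most $\epsilon_n$, and the remaining mass is at most $\epsilon_n$. Hence $\|f_\mu-f_{\mu_0}\|_{\mathcal H}\lesssim\epsilon_n$.

We now apply [GGV, Theorem 2.1]. It gives Hellinger contraction at a rate $\bar\epsilon_n\to0$, with $n\bar\epsilon_n^2\to\infty$, under two conditions:

- The logarithm of the Hellinger $\bar\epsilon_n$-packing number of the model is at most $n\bar\epsilon_n^2$.
- The prior gives mass at least $\exp(-Cn\bar\epsilon_n^2)$ to the densities for which the first two moments of $\log(f_{\mu_0}/f_\mu)$ under $f_{\mu_0}$ are at most $\bar\epsilon_n^2$.

Both hold with $\bar\epsilon_n$ a large multiple of $\epsilon_n$.

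Finally, $\|f_\mu-f_{\mu_0}\|_1\le2d_H(f_\mu,f_{\mu_0})$. Theorem 1(b), with $\alpha=0$, $q=\infty$ and $b=2d$, gives $W_p(\mu,\mu_0)\lesssim\epsilon_n^{1/(2d)}$. This is the stated rate.

**Lower bound.** In §5.1 take $\alpha=0$, $\rho=1/4$ and $u_0$ supported in $\mathcal X$. Then $f_{\mu_\xi}\gtrsim g$. The Fourier transforms of $e^{\pm y/2}g_i(y)$ are $O((1+|t|)^{-2})$. So for $u\in C_c^\infty(-1,1)$,
$$\int e^{\pm y}(g_i*u)^2\,dy=\big\|(e^{\pm\cdot/2}g_i)*(e^{\pm\cdot/2}u)\big\|_2^2\lesssim\|u\|_{H^{-2}}^2 .$$
Using this in place of (13) gives (16) with $D=5d$. The argument of §5.3 then yields the lower bound $n^{-1/(5d)}$. ∎
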